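# Fluctuations of the longest common subsequence of two Mallows permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin proved a law of large numbers for the longest common subsequence of two independent Mallows permutations when $n(1-q_n)\to\beta$ and $n(1-q_n')\to\gamma$. Under the same hypotheses we find the limit distribution. The fluctuations have order $n^{1/6}$, and the limit is the passage time of the directed landscape in a quadratic potential. It is the Tracy–Widom law if and only if $\beta\gamma=0$. We also answer a question of Jin: the variational problem in the law of large numbers has a unique maximizer, which is the diagonal if and only if $\beta\gamma(\beta^2-\gamma^2)=0$. The method also gives the limit law of the longest increasing subsequence of one Mallows permutation in this regime.

## 1. Introduction

The Mallows measure with parameter $q>0$ gives $\pi\in S_n$ probability proportional to $q^{\operatorname{inv}(\pi)}$. Throughout, $\pi_n$ and $\tau_n$ are independent Mallows permutations with parameters
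$$q_n=e^{-\beta_n/n},\qquad q_n'=e^{-\gamma_n/n},\qquad \beta_n\to\beta\in\mathbb R,\quad \gamma_n\to\gamma\in\mathbb R .$$
Equivalently, $n(1-q_n)\to\beta$ and $n(1-q_n')\to\gamma$. Let $\operatorname{LCS}(\pi,\tau)$ be the largest $m$ for which there are $i_1<\dots<i_m$ and $j_1<\dots<j_m$ with $\pi(i_k)=\tau(j_k)$ for all $k$.

Define probability densities on $[0,1]^2$ by $u_0=1$ and
$$u_\beta(x,y)=\frac{\beta(1-e^{-\beta})e^{-\beta(x+y)}}{\big(1-e^{-\beta}-(1-e^{-\beta x})(1-e^{-\beta y})\big)^2},\qquad \rho_{\beta,\gamma}(x,y)=\int_0^1u_\beta(t,x)u_\gamma(t,y)\,dt .$$
They have uniform marginals and are positive and smooth, jointly in all variables and parameters. Starr [S] showed that $u_\beta$ is the limit shape of $\pi_n$.

Call a curve $\Gamma=(x(s),y(s))_{0\le s\le1}$ *admissible* if it is piecewise $C^1$ with positive one-sided derivatives $\dot x,\dot y$. For a smooth positive function $\rho$ on $[0,1]^2$, put
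$$J(\Gamma)=\int_0^1\sqrt{\rho(x,y)\,\dot x\,\dot y}\;ds .$$
Let $J_\rho(z,z')$ be the supremum of $J$ over admissible curves from $z$ to $z'$, taken to be $0$ if the rectangle $[z,z']$ is degenerate. It is continuous in the endpoints. Write $\mathbf 0=(0,0)$, $\mathbf 1=(1,1)$ and $\bar J(\rho)=J_\rho(\mathbf 0,\mathbf 1)$. Taking the supremum over graphs of nondecreasing $C^1$ functions gives the same value.

### 1.1 Previous results

The main theorem of Jin [J] is
$$\operatorname{LCS}(\pi_n,\tau_n)/\sqrt n\to2\bar J(\rho_{\beta,\gamma})\quad\text{in probability.}$$
Jin showed that the diagonal is a maximizer when $\beta=\gamma$, and asked whether this holds for all $\beta,\gamma$. Banerjee and Jin [BJ] later treated other regimes. They proved a law of large numbers when $q_n=q_n'\to1$ and $n(1-q_n)\to\infty$, and a Gaussian limit for fixed $q,q'<1$.

For the longest increasing subsequence, Mueller and Starr [MS] proved that $\operatorname{LIS}(\pi_n)/\sqrt n\to2j(\beta)$, where $j(0)=1$ and
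$$j(\beta)=\beta^{-1/2}\operatorname{arsinh}\sqrt{e^\beta-1}\quad(\beta>0),\qquad j(\beta)=|\beta|^{-1/2}\arcsin\sqrt{1-e^{\beta}}\quad(\beta<0).$$
Other regimes are treated in [BP, BB].

If one of the two permutations is exactly uniform, the LCS has Tracy–Widom fluctuations by Baik, Deift and Johansson [BDJ]. To my knowledge, no limit distribution was known for the LCS when $\beta\gamma\neq0$, or for the LIS when $\beta\ne0$. Borga and Dubach [BD] recently noted that LIS fluctuations are known for very few non-uniform distributions.

### 1.2 New results

Let $\mathcal L(x,s;y,t)$, $s<t$, be the directed landscape [DOV]. It is a continuous random function satisfying the composition law
$$\mathcal L(x,s;y,t)=\max_z\,[\mathcal L(x,s;z,r)+\mathcal L(z,r;y,t)],\qquad s<r<t .$$
The length $\|g\|_{\mathcal L}$ of a continuous $g:[0,1]\to\mathbb R$ is the infimum, over partitions of $[0,1]$, of $\sum_i\mathcal L(g(t_{i-1}),t_{i-1};g(t_i),t_i)$. For continuous $K:[0,1]\to\mathbb R$, define
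$$\chi_K=\sup_{g(0)=g(1)=0}\Big\{\|g\|_{\mathcal L}-\int_0^1K(t)g(t)^2\,dt\Big\}.$$
In particular, $\chi_0=\mathcal L(0,0;0,1)$ has the GUE Tracy–Widom law.

**Definition.** A smooth positive probability density $\rho$ on $[0,1]^2$ is *regular* if the following two conditions hold.

**(R1)** The supremum $\bar J=\bar J(\rho)$ is attained by a smooth admissible curve $\Gamma$, and $J_\rho(\mathbf 0,z)+J_\rho(z,\mathbf 1)<\bar J$ for every $z\notin\Gamma$.

**(R2)** Parametrize $\Gamma$ with *constant speed*, meaning that $\rho\dot x\dot y$ is constant, and define the *potential*
$$K(s)=2\bar J^{\,2}\,\frac{\partial_x\partial_y\log\rho}{\rho}\big(\Gamma(s)\big).$$
Then the lowest Dirichlet eigenvalue of $-d^2/ds^2+K$ on $[0,1]$ is positive.

**Theorem 1.** *For all real $\beta,\gamma$, the density $\rho_{\beta,\gamma}$ is regular. Let $\bar J$ and $K$ be its constant and potential. Let $\bar J_n$ and $\Gamma_n$ be the constant and maximizer of $\rho_{\beta_n,\gamma_n}$.*

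*(a) We have*
$$\frac{\operatorname{LCS}(\pi_n,\tau_n)-2\bar J_n\sqrt n}{\bar J^{1/3}\,n^{1/6}}\ \Longrightarrow\ \chi_K .$$

*(b) The largest distance from $\Gamma_n$ of a point $(i_k/n,j_k/n)$ of any longest common subsequence is $O_P(n^{-1/6})$.*

*(c) The variable $\chi_K$ is finite and non-constant. It is Tracy–Widom if $\beta\gamma=0$, strictly stochastically larger if $\beta\gamma<0$, and strictly stochastically smaller if $\beta\gamma>0$. In the last case it is not Tracy–Widom with any location and scale.*

Since $\bar J_n-\bar J=O(|\beta_n-\beta|+|\gamma_n-\gamma|)$, part (a) contains Jin's theorem. If $q_n=1-\beta/n$ and $q_n'=1-\gamma/n$, one may replace $\bar J_n$ by $\bar J$.

**Theorem 2.** *The unique maximizer for $\rho_{\beta,\gamma}$ is the diagonal if and only if $\beta\gamma(\beta^2-\gamma^2)=0$.*

**Theorem 3.** *With the constant potential $K=4\beta j(\beta)^2$,*
$$\frac{\operatorname{LIS}(\pi_n)-2j(\beta_n)\sqrt n}{j(\beta)^{1/3}\,n^{1/6}}\ \Longrightarrow\ \chi_K .$$

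These results rest on a theorem for independent points. A *chain* is a set of points that increases in both coordinates.

**Theorem 4.** *Let $\rho$ be regular. Let $\rho_n\to\rho$ in $C^2$ be smooth positive densities with smooth constant-speed maximizers $\Gamma_n\to\Gamma$ in $C^3$, and put $\bar J_n=\bar J(\rho_n)$. Let $L_n$ be the size of the longest chain among $n$ independent points with density $\rho_n$. Then $\chi_K$ is finite and*
$$\frac{L_n-2\bar J_n\sqrt n}{\bar J^{1/3}\,n^{1/6}}\ \Longrightarrow\ \chi_K .$$
*Moreover, the largest distance from $\Gamma_n$ of a point of any longest chain is $O_P(n^{-1/6})$.*

Section 2 proves Theorem 4. Section 3 analyses the variational problem. Section 4 passes from independent points to Mallows permutations, and Section 5 proves Theorem 1(c).

## 2. Independent points

We write $\|\cdot\|$ for the supremum norm and put $\kappa=\|K\|$. Until the end of this section, the sample is replaced by a Poisson process of intensity $N\rho_n$, where $N=N_n\to\infty$. We index everything by $\sigma=(N\bar J_n^2)^{1/6}$.

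### 2.1 Coordinates and quoted results

Write $\Gamma_n=(x_n,y_n)$ and set
$$w_n(a,b)=\bar J_n^{-2}\rho_n(x_n(a),y_n(b))\,\dot x_n(a)\,\dot y_n(b).$$
Define $w$ in the same way from $\rho$ and $\Gamma$, so that $w_n\to w$ in $C^2$. This change of variables preserves chains, and the intensity becomes $\sigma^6w_n$.

The diagonal is a maximizer for $w_n$, and $w_n=1$ on it. The first variation along the curves $(t+\varepsilon g(t),t-\varepsilon g(t))$ shows that the transversal derivative of $w_n$ vanishes on the diagonal. The same holds for $w$. Also $\partial_a\partial_b\log w=K/2$ on the diagonal. Hence
$$w(t+x,t-x)=1-K(t)x^2+o(x^2)\quad\text{uniformly in }t. \tag{1}$$
This expansion uses only that $\Gamma$ is a smooth maximizer.

Now put $(a,b)=(t+x/\sigma,\,t-x/\sigma)$. The square becomes a diamond in the $(x,t)$-plane with tips $o=(0,0)$ and $e=(0,1)$. The order becomes
$$(x,s)\preceq(y,t)\iff|y-x|\le\sigma(t-s).$$
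The intensity becomes $2\sigma^5(1+V_\sigma/\sigma^2)$, where $V_\sigma=\sigma^2(w_n-1)$. By Taylor's formula, for each $\eta>0$ there is $r_0>0$ such that, for large $\sigma$,
$$|V_\sigma(x,t)+K(t)x^2|\le\eta x^2\quad\text{at points of the diamond with }|x|\le r_0\sigma. \tag{2}$$

Take a Poisson process of intensity $2\sigma^5$ on $\mathbb R^2\times[0,\infty)$, and call the last coordinate the mark. For a function or constant $V$, let $\Pi^V$ consist of the points $(x,t)$ with mark at most $1+V(x,t)/\sigma^2$.

A *path* is a $\sigma$-Lipschitz function $g$ on an interval $[s,t]$. Its weight is
$$W^V(g)=\sigma^{-1}\Big(\#\{r\in(s,t]:(g(r),r)\in\Pi^V\}-2\sigma^3(t-s)\Big).$$
Let $\mathcal L^V_\sigma(v,v')$ be the maximal weight of a path from $v=(x,s)$ to $v'=(y,t)$. Maximizing paths are called *geodesics*. We must show that
$$X_\sigma:=\mathcal L_\sigma^{V_\sigma}(o,e)\Longrightarrow\chi_K .$$

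We use two known results.

**(A)** (Deuschel–Zeitouni [DZ, Theorem 2].) Let $w$ be positive and $C^1$ on a rectangle $[z,z']$. The longest chain in a Poisson process of intensity $Nw$ on this rectangle has size $(2J_w(z,z')+o_P(1))\sqrt N$.

**(B)** (Dauvergne–Virág [DV, Theorem 1.7 and the subsequent remark on the choice of direction].) As $\sigma\to\infty$, $\mathcal L^0_\sigma\Rightarrow\mathcal L$ uniformly on compact subsets of $\{s<t\}$. Along any sequence there is a coupling in which the convergence is almost sure. For fixed $v,v'$ there is $C$ such that $\mathbb P(\mathcal L_\sigma^0(v,v')>\lambda)\le Ce^{-\lambda/C}$ for all $\lambda$ and all large $\sigma$.

We also use an exact symmetry. For constants $c>-\sigma^2$ and $\theta$, put
$$\mu=\sqrt{1+(c+\theta^2)/\sigma^2},\qquad T(x,t)=(\mu x-\theta t,\ \mu t-\theta x/\sigma^2).$$
The map $T$ multiplies $t\pm x/\sigma$ by $\mu\mp\theta/\sigma>0$, so it preserves the order. Its determinant is $1+c/\sigma^2$, so it sends $\Pi^c$ to a copy of $\Pi^0$. Therefore, as processes,
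$$\mathcal L_\sigma^c(v,v')\overset d=\mathcal L_\sigma^0(Tv,Tv')+2\sigma^2(\mu-1)(t-s)-2\theta(y-x). \tag{3}$$
Note that $2\sigma^2(\mu-1)\le c+\theta^2$. Taking $\theta=0$ shows that $\mathcal L_\sigma^c-c(t-s)\Rightarrow\mathcal L$ for fixed $c$.

### 2.2 Changing the intensity

The last convergence concerns one value of $c$ at a time. The key step is that, in our coupling, all values of $c$ produce the same landscape.

**Lemma 5.** *For fixed $c$, $\mathcal L_\sigma^c-\mathcal L_\sigma^0\to c(t-s)$ in probability, uniformly on compact subsets of $\{s<t\}$.*

*Proof.* Let $(\mathcal L,\mathcal L')$ be a subsequential joint limit of $(\mathcal L_\sigma^0,\ \mathcal L_\sigma^c-c(t-s))$. Both are directed landscapes, and the restrictions of the pair to time intervals with disjoint interiors are independent. We must show that $\mathcal L=\mathcal L'$.

The smaller of $\Pi^0,\Pi^c$ is obtained from the larger by deleting points independently, each with probability at most $|c|/\sigma^2$. A longest chain from $v$ to $v'$ in the larger process has $(2+o_P(1))\sigma^3(t-s)$ points. It therefore loses at most $(2|c|(t-s)+o_P(1))\sigma$ of them. Together with monotonicity and continuity, this gives
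$$|\mathcal L'(x,s;y,t)-\mathcal L(x,s;y,t)|\le|c|(t-s) \tag{4}$$
for all arguments, almost surely.

Fix $v,v'$, and to simplify notation let their times be $0$ and $1$. Put $H(0)=\mathcal L(v,v')$, $H(1)=\mathcal L'(v,v')$ and
$$H(r)=\sup_z\,[\mathcal L'(v;z,r)+\mathcal L(z,r;v')],\qquad0<r<1 .$$
For $I=[s,t]\subset[0,1]$, let $\mathcal F_I$ be generated by the restrictions of both landscapes to $[0,s]$ and to $[t,1]$.

By the composition law, $H(s)$ and $H(t)$ are both obtained by composing $\mathcal L'$ on $[0,s]$, a middle landscape on $I$, and $\mathcal L$ on $[t,1]$. The middle landscape is $\mathcal L$ for $H(s)$ and $\mathcal L'$ for $H(t)$. These two have the same law and are independent of $\mathcal F_I$. Since $H(0)$ is integrable, (4) shows that every $H(r)$ is integrable, and that $D_I=H(t)-H(s)$ satisfies
$$|D_I|\le|c|\,|I|,\qquad\mathbb E[D_I\mid\mathcal F_I]=0 .$$

Let $Z=H(1)-H(0)$, which is bounded. Let $I_k(r)$ be the dyadic interval of length $2^{-k}$ containing $r$. Summing over the dyadic intervals of this length gives
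$$\mathbb EZ^2=\sum_I\mathbb E\big[(Z-\mathbb E[Z\mid\mathcal F_I])D_I\big]\le|c|\int_0^1\mathbb E\big|Z-\mathbb E[Z\mid\mathcal F_{I_k(r)}]\big|\,dr .$$
For non-dyadic $r$, the $\sigma$-fields $\mathcal F_{I_k(r)}$ increase with $k$. By continuity and the composition law at time $r$, $Z$ is measurable with respect to the $\sigma$-field they generate. Martingale convergence and dominated convergence show that the right side tends to $0$. Thus $Z=0$ almost surely, and continuity gives $\mathcal L=\mathcal L'$. ∎

### 2.3 Localization

**Lemma 6.** *There is a tight family of random variables $M_\sigma\ge1$ with the following property. For every integer $R\in[M_\sigma,\sigma]$, all $|c|\le R^2/2$ and $|\theta|\le R$, and all $(x,s)\preceq(y,t)$ in $[-R,R]\times[0,1]$,*
$$\mathcal L_\sigma^c(x,s;y,t)\le(c+\theta^2)(t-s)-2\theta(y-x)+R^{3/4}. \tag{5}$$

*Proof.* We first prove a maximal inequality by a standard argument (compare [BSS, DV]). For $B=(-1,1)^2$ and large $\sigma$,
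$$\mathbb P\Big(\sup_{v\preceq v'\text{ in }B}\mathcal L_\sigma^0(v,v')>\lambda\Big)\le Ce^{-\lambda/C}. \tag{6}$$

Let $v_\pm=(0,\pm2)$. By (B) there is $C_0$ such that, for every $v\in B$, each of $\mathcal L_\sigma^0(v_-,v)$ and $\mathcal L_\sigma^0(v,v_+)$ is at least $-C_0$ with probability at least $1/2$.

List a finite set $S\subset B$ in order of time. Consider the first $v'\in S$ such that $\mathcal L^0_\sigma(v,v')>\lambda$ for some $v\in S$. The event that a given $v'$ is this point is independent of $\mathcal L_\sigma^0(v',v_+)$. Superadditivity gives
$$\mathbb P\Big(\max_{S\times S}\mathcal L_\sigma^0>\lambda\Big)\le2\,\mathbb P\Big(\max_{v\in S}\mathcal L_\sigma^0(v,v_+)>\lambda-C_0\Big).$$
Repeating the argument with the last such $v$ bounds this by $4\,\mathbb P(\mathcal L_\sigma^0(v_-,v_+)>\lambda-2C_0)$. Let $S$ increase to the rational points of $B$. Every ordered pair in $B$ lies between arbitrarily close rational points, so (6) follows from (B).

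Now fix $R\le\sigma$ and $c,\theta$ as in the statement. Then $\mu^2\le5/2$, so $T$ maps $[-R,R]\times[0,1]$ into $(-3R,3R)\times(-3,3)$. By definition,
$$\mathcal L_\sigma^0(h^2x,h^3s;h^2y,h^3t)\overset d=h\,\mathcal L_{h\sigma}^0(x,s;y,t)$$
as processes. Apply this with $h=2\sqrt R$, together with (3) and (6). For these $c,\theta$, the probability that (5) fails with $R^{3/4}-7$ in place of $R^{3/4}$ is at most $C'e^{-R^{1/4}/C'}$.

Take a union bound over the $O(R^4)$ pairs with $c\in\frac12\mathbb Z$ and $\theta\in R^{-1}\mathbb Z$. Rounding $c$ upwards, and rounding $\theta$, changes the right side of (5) by at most $7$. So (5) fails at level $R$ with a probability that is summable in $R$, uniformly in $\sigma$. Let $M_\sigma$ be one more than the largest failing $R\le\sigma$, or $1$ if there is none. ∎

**Lemma 7.** *For each $M\ge2$ there is $M'$, and for each $\varepsilon>0$ there is $\delta>0$, such that the following holds for large $\sigma$ whenever $M_\sigma\le M$. Every path $g$ from $o$ to $e$ with $W^M(g)\ge-M$ satisfies $\|g\|\le M'$, and $|g(t)-g(s)|\le\varepsilon$ for $|t-s|\le\delta$.*

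*Proof.* Let $R$ be an integer in $[\max(M,\|g\|),\sigma]$. Apply (5) with slope $\theta$ on $[s,t]$, and with slope $0$ on $[0,s]$ and $[t,1]$. This gives
$$2\theta\,(g(t)-g(s))\le2M+\theta^2(t-s)+3R^{3/4},\qquad|\theta|\le R .$$
We always have $\|g\|\le\sigma/2$. If $\|g\|\ge M$, the choice $R=\lceil\|g\|\rceil$, $s=0$, $\theta=\pm1$ bounds $\|g\|$ in terms of $M$. Then a large fixed $R$ and $\theta=\pm R$ give $|g(t)-g(s)|\le\varepsilon/2+R(t-s)/2$. ∎

The next lemma is where regularity is used. The potential may be negative, in which case paths are rewarded for leaving the diagonal.

**Lemma 8.** *For each $M$, the supremum of $\|g\|$ over paths from $o$ to $e$ with $W^{V_\sigma}(g)\ge-M$ is tight (an empty supremum is $0$). The family $X_\sigma$ is tight.*

*Proof.* **Step 1: macroscopic deviations.** Work in the coordinates $(a,b)$. By (A) and the uniform convergence $w_n\to w$, the size of the longest chain in $[\mathbf 0,z]$, divided by $2\sigma^3$, tends to $J_w(\mathbf 0,z)$ in probability. It is monotone in $z$ and the limit is continuous, so the convergence is uniform in $z$. The same holds for $[z,\mathbf 1]$.

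By (R1), $J_w(\mathbf 0,z)+J_w(z,\mathbf 1)$ stays below some constant less than $1$ outside any neighbourhood of the diagonal. So for any $r_0>0$, with probability tending to one, every path of weight at least $-M$ has $\|g\|\le r_0\sigma$.

**Step 2: a deterministic inequality.** We claim that there are $\eta\in(0,1)$ and $m\ge3$ with the following property. Let $h$ be continuous with $h(0)=h(1)=0$ and $\|h\|=1$. Then there are a partition of $[0,1]$ into at most $m$ intervals $I_i$, and numbers $|\theta_i|\le m$, such that
$$\sum_i\big[(k_i+\theta_i^2)|I_i|-2\theta_i\Delta_ih\big]\le-2\eta,\qquad k_i:=\max_{I_i}(-Kh^2). \tag{7}$$
Here $\Delta_ih$ is the increment of $h$ over $I_i$.

Let $Q(f)=\int(\dot f^2+Kf^2)$ on $H_0^1[0,1]$. By (R2), $Q(f)\ge\lambda_1\int f^2$ with $\lambda_1>0$. Also $Q(f)\ge\int\dot f^2-\kappa\int f^2$. Hence $Q(f)\ge c_0\int\dot f^2\ge c_0\|f\|^2$ for some $c_0\in(0,1)$.

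Choose $\varepsilon\in(0,1/4)$ with $2\kappa\varepsilon\le c_0/8$. Choose $m$ so large that $\varepsilon^2m\ge\kappa+1$ and $K$ oscillates by at most $c_0/8$ on intervals of length $1/m$.

Suppose first that $|h(t)-h(s)|\ge\varepsilon$ for some $0<t-s\le1/m$. Cut at $s$ and $t$. Use $\theta=\pm\varepsilon m$ on $[s,t]$, with the sign of the increment, and $\theta=0$ elsewhere. The sum in (7) is at most $\kappa-\varepsilon^2m\le-1$.

Otherwise use $m$ equal intervals and $\theta_i=m\Delta_ih$. The linear interpolation $\bar h$ has $\|\bar h\|\ge3/4$, and $|h(t)-\bar h(t')|\le\varepsilon$ for $t,t'$ in the same interval. The sum is at most $-Q(\bar h)+c_0/4\le-c_0/4$. This proves (7) with $\eta=c_0/8$.

**Step 3: intermediate deviations.** Choose $\Lambda\ge m$ with $\Lambda^2/2\ge\kappa+1$. Choose $r_0\le1/(2\Lambda)$ so that (2) holds for this $\eta$.

Suppose that $r=\|g\|\in[M_\sigma,r_0\sigma]$, and apply (7) to $h=g/r$. On the part of $g$ over $I_i$ we have $V_\sigma\le(k_i+\eta)r^2$. Use (5) on this part with $c=(k_i+\eta)r^2$, $\theta=r\theta_i$ and $R=\lceil\Lambda r\rceil$. Summing gives
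$$W^{V_\sigma}(g)\le-\eta r^2+m\lceil\Lambda r\rceil^{3/4}.$$
This is less than $-M$ for large $r$. Together with Step 1, this proves the first assertion.

**Step 4: tightness of $X_\sigma$.** Choose a geodesic $g$ from $o$ to $e$ for $\Pi^0$, without looking at the marks. Its weight is tight by (B), and $\|g\|$ is tight by Lemma 7. Given $\Pi^0$, and provided $\|g\|\le r_0\sigma$, each of its $O_P(\sigma^3)$ points is missing from $\Pi^{V_\sigma}$ with probability at most $(\kappa+1)\|g\|^2/\sigma^2$. So $X_\sigma$ is bounded below in probability.

The first assertion now applies to the geodesics of $\Pi^{V_\sigma}$. If one of them has norm at most a constant $A$, then $X_\sigma\le\mathcal L_\sigma^{(\kappa+1)A^2}(o,e)$ for large $\sigma$. So $X_\sigma$ is also bounded above in probability. ∎

### 2.4 Proof of Theorem 4

It suffices to prove $X_\sigma\Rightarrow\chi_K$ along a subsequence of any given sequence. By (B) and Lemma 5, we may then assume that almost surely $\mathcal L_\sigma^c\to\mathcal L+c(t-s)$ locally uniformly for every rational $c$.

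Let $G_{\sigma,M}$ be the event that $M_\sigma\le M$, that $X_\sigma\ge-M$, and that all geodesics for $X_\sigma$ have norm at most $M$. By Lemmas 6 and 8, $\liminf_\sigma\mathbb P(G_{\sigma,M})\to1$ as $M\to\infty$. Fix $M$ and an outcome. We show that $X_\sigma\to\chi_K$ along those $\sigma$ for which $G_{\sigma,M}$ holds.

*Upper bound.* Let $g_\sigma$ be geodesics for $X_\sigma$. Along them $V_\sigma\le(\kappa+1)M^2$, so Lemma 7 applies with a larger constant. We may therefore pass to a subsequence which realizes $\limsup X_\sigma$ and along which $g_\sigma$ converges uniformly to a continuous $g$.

Take a partition into intervals $I_i=[t_{i-1},t_i]$, and rationals $c_i>\max_{I_i}(-Kg^2)$. By (2), eventually $V_\sigma\le c_i$ on the part of $g_\sigma$ over $I_i$. Hence
$$\limsup X_\sigma\le\sum_i\mathcal L(g(t_{i-1}),t_{i-1};g(t_i),t_i)+\sum_ic_i|I_i| .$$
The first sum does not increase under refinement. Refining the partition and decreasing the $c_i$ gives
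$$\limsup X_\sigma\le\|g\|_{\mathcal L}-\int Kg^2\le\chi_K .$$

*Lower bound.* Fix a continuous $g$ with $g(0)=g(1)=0$ and $\|g\|_{\mathcal L}>-\infty$, and fix $\varepsilon\in(0,1)$. Divide $[0,1]$ into $m$ equal intervals $I_i$. Choose rationals $c_i\in(b_i-\varepsilon,b_i)$, where
$$b_i=\min\{-K(t)x^2:\ t\in I_i,\ |x-g(t)|\le\varepsilon\}.$$
Then $|c_i|\le C$, with $C$ independent of $m$.

Let $g_{\sigma,m}$ agree with $g$ at the times $i/m$ and follow a geodesic of $\Pi^{c_i}$ on each $I_i$. As $\sigma\to\infty$, the sum of the weights of these geodesics converges to a limit which is at least $\|g\|_{\mathcal L}+\frac1m\sum_ic_i$. In particular,
$$\liminf_\sigma W^C(g_{\sigma,m})\ge\|g\|_{\mathcal L}-C .$$
This bound does not depend on $m$. By Lemma 7 and the uniform continuity of $g$, for every sufficiently large $m$ we have $\|g_{\sigma,m}-g\|\le\varepsilon$ for all large $\sigma$. By (2), eventually $V_\sigma\ge c_i$ on the $i$th piece. Thus
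$$\liminf X_\sigma\ge\|g\|_{\mathcal L}+\frac1m\sum_ic_i .$$
Let $m\to\infty$, then $\varepsilon\to0$, and take the supremum over $g$. This gives $\liminf X_\sigma\ge\chi_K$.

Letting $M\to\infty$, we find that $X_\sigma\to\chi_K$ in probability in $[-\infty,\infty]$. The limit is finite by Lemma 8.

*Fixed sample size.* With probability tending to one, a sample of size $n$ can be sandwiched between Poisson samples of means $N_\pm=n\pm n^{3/5}$. Since $\sqrt{N_\pm}-\sqrt n=O(n^{1/10})=o(n^{1/6})$, the limit law holds for $L_n$.

A longest chain of the sample then lies on a path of tight weight in the larger Poisson process. By Lemma 8, all points of all such chains satisfy $|a-b|=O_P(1/\sigma)$ uniformly. This is the second assertion. ∎

## 3. The variational problem

Put $X_\beta(x)=(1-e^{-\beta x})/(1-e^{-\beta})$, with $X_0(x)=x$. The distribution function $C_\beta$ of $u_\beta$ satisfies
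$$e^{-\beta C_\beta(t,x)}=1-(1-e^{-\beta t})X_\beta(x). \tag{8}$$
In this section $\rho=\rho_{\beta,\gamma}$ and $\ell=\log\rho$.

### 3.1 Log-concave coordinates

Introduce the increasing changes of variables
$$A=\log\frac{X_\beta(x)}{1-X_\beta(x)},\qquad B=\log\frac{X_\gamma(y)}{1-X_\gamma(y)} .$$
By (8), $\partial_tC_\beta(t,x)=(1+e^{\beta t-A})^{-1}$. Hence $u_\beta(t,x)\,dx=f(A-\beta t)\,dA$, where $f(a)=e^{-a}/(1+e^{-a})^2$ is the logistic density. Therefore
$$\rho\,dx\,dy=p\,dA\,dB,\qquad p(A,B)=\int_0^1f(A-\beta t)f(B-\gamma t)\,dt .$$

**Lemma 9.** *The Hessian of $\log p$ is negative definite everywhere, and $\partial_A\partial_B\log p$ has the sign of $\beta\gamma$.*

*Proof.* The function $U=-\log f$ satisfies $U''=2f>0$. The case $\beta=\gamma=0$ is immediate, so assume $(\beta,\gamma)\ne(0,0)$.

Let $(v_1,v_2)$ be a direction not parallel to $(\beta,\gamma)$. For small $\varepsilon>0$, the function
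$$(r,t)\mapsto U(A+rv_1-\beta t)+U(B+rv_2-\gamma t)-\varepsilon r^2$$
is convex on $[-1,1]\times[0,1]$. Marginals of log-concave functions are log-concave (Prékopa [P]). So $\log p(A+rv_1,B+rv_2)+\varepsilon r^2$ is concave near $r=0$.

For the direction $(\beta,\gamma)$, write $f(A-\beta t)f(B-\gamma t)=k(t)=e^{-W(t)}$, where $W''>0$. Put
$$P(r)=p(A+r\beta,B+r\gamma)=\int_{-r}^{1-r}k(t)\,dt .$$
Then $P'(0)=k(0)-k(1)=\int_0^1W'k=mP(0)$ for some $m\in(W'(0),W'(1))$. Thus
$$P''(0)=W'(0)k(0)-W'(1)k(1)<m\,(k(0)-k(1))=P'(0)^2/P(0),$$
which says that $(\log P)''(0)<0$.

Finally, $\partial_A\partial_B\log p$ is the covariance of $U'(A-\beta t)$ and $U'(B-\gamma t)$ when $t$ has density proportional to $k$ on $[0,1]$. Since $U'$ is strictly increasing, this covariance has the sign of $\beta\gamma$. ∎

### 3.2 Regularity

**Proposition 10.** *The density $\rho_{\beta,\gamma}$ is regular, and $K$ has the sign of $\beta\gamma$ on $(0,1)$. The constant-speed maximizer depends continuously on $(\beta,\gamma)$ in $C^3$.*

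*Proof.* **A critical curve.** Extend $\ell$ to a smooth compactly supported function on $\mathbb R^2$. On the time interval $[0,2]$, solve
$$\dot x=\frac1{1+e^\lambda},\qquad\dot y=\frac{e^\lambda}{1+e^\lambda},\qquad\dot\lambda=\ell_x\dot x-\ell_y\dot y,\qquad x(0)=y(0)=0 .$$
Since $\dot\lambda$ is bounded, $y(2)-x(2)\to\pm2$ as $\lambda(0)\to\pm\infty$. So some choice of $\lambda(0)$ gives a curve ending at $\mathbf 1$. Along this curve $\lambda$ vanishes somewhere, and hence
$$|\log(\dot y/\dot x)|=|\lambda|\le2\max_{[0,1]^2}|\nabla\ell| . \tag{9}$$

Reparametrize the curve on $[0,1]$ with constant speed, and call it $\Gamma=(x_*,y_*)$. The equation for $\lambda$ and the constancy of $\rho\dot x_*\dot y_*$ give
$$\frac d{ds}\frac1{\dot x_*}=\ell_x,\qquad\frac d{ds}\frac1{\dot y_*}=\ell_y . \tag{10}$$
By the chain rule, the same equations hold in the coordinates $(A_*,B_*)$, with $\log p$ in place of $\ell$.

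**A concavity inequality.** For an admissible curve $\Gamma'$ from $\mathbf 0$ to $\mathbf 1$, put
$$\Phi(\Gamma')=\int_0^1\log(\rho\dot x\dot y)\,ds=\int_0^1\log(p\dot A\dot B)\,ds .$$
At constant speed, $\Phi=2\log J$.

Let $E_s$ be the value at $(A(s),B(s))$ of the tangent plane to $\log p$ at $(A_*(s),B_*(s))$, minus $\log p(A(s),B(s))$. By Lemma 9, $E_s\ge0$. Using $\log r\le r-1$ and (10),
$$\log\frac{p(A,B)\dot A\dot B}{p(A_*,B_*)\dot A_*\dot B_*}\le-E_s+\frac d{ds}\Big(\frac{A-A_*}{\dot A_*}+\frac{B-B_*}{\dot B_*}\Big).$$
Along any admissible curve, $A(s)$ and $B(s)$ equal $\log\frac s{1-s}+O(1)$. Also $\dot A_*,\dot B_*\to\infty$ at both ends. So the boundary terms vanish on integration, and
$$\Phi(\Gamma)-\Phi(\Gamma')\ge\int_0^1E_s\,ds . \tag{11}$$

**Condition (R1).** By (11), $\Gamma$ is a maximizer. For any maximizing sequence of constant-speed curves, a subsequence satisfies $E_s\to0$ for almost every $s$. By strict concavity it converges to $\Gamma$ at almost every $s$, and by monotonicity it converges uniformly.

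Suppose that $J_\rho(\mathbf 0,z)+J_\rho(z,\mathbf 1)\ge\bar J$. Concatenating nearly optimal curves at interior points $z_k\to z$ gives a maximizing sequence. Hence $z\in\Gamma$.

**Condition (R2).** Let $g$ be the principal Dirichlet eigenfunction of $-d^2/ds^2+K$. For small $\varepsilon$, the curve
$$\Gamma^\varepsilon(s)=\big(x_*(s+\varepsilon g(s)),\ y_*(s-\varepsilon g(s))\big)$$
is admissible. By (1),
$$\Phi(\Gamma)-\Phi(\Gamma^\varepsilon)=-\int_0^1\log\big[w(s+\varepsilon g,s-\varepsilon g)(1-\varepsilon^2\dot g^2)\big]ds=\varepsilon^2\int_0^1(\dot g^2+Kg^2)\,ds+o(\varepsilon^2).$$
By Lemma 9, $E_s/\varepsilon^2$ has a positive limit wherever $g(s)\ne0$. Fatou's lemma and (11) show that $\int(\dot g^2+Kg^2)>0$. So the principal eigenvalue is positive.

**Sign and continuity.** The mixed derivatives $\partial_x\partial_y\log\rho$ and $\partial_A\partial_B\log p$ differ by a positive factor. This gives the sign of $K$.

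For bounded $(\beta,\gamma)$, (9) and constant speed bound $\dot x_*$ and $\dot y_*$ uniformly above and away from zero. Then (10) bounds all higher derivatives. As the parameters converge, any subsequential limit of the maximizers is a constant-speed solution of (10) for the limiting density. By (11) this solution is unique. ∎

### 3.3 Proof of Theorem 2

If $\beta\gamma=0$, then $\rho=1$. If $\gamma=\pm\beta$, then $\rho(x,y)=\rho(y,x)$; for $\gamma=-\beta$ this follows from $u_{-\beta}(t,y)=u_\beta(1-t,y)$. In these cases the unique maximizer is symmetric, so it is the diagonal.

Conversely, suppose that the diagonal is the maximizer. Then (10) gives $\ell_x(0,0)=\ell_y(0,0)$. From the formula for $u_\beta$,
$$u_\beta(t,0)\propto e^{-\beta t},\qquad\partial_x\log u_\beta(t,x)\big|_{x=0}=\beta(2X_\beta(t)-1).$$
Put $b=\beta/2$, $c=\gamma/2$ and $\omega(z)=z\coth z$. Integrating the exponentials gives
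$$\ell_x(0,0)=\frac{\int_0^1\beta(2X_\beta(t)-1)e^{-(\beta+\gamma)t}\,dt}{\int_0^1e^{-(\beta+\gamma)t}\,dt}=\frac{2b\,(\omega(b)-\omega(b+c))}{2b+c},$$
with removable singularities filled in by continuity. Now use $\omega(z)=1+\sum_{k\ge1}2z^2/(z^2+\pi^2k^2)$ to obtain
$$\ell_x(0,0)=-4bc\sum_{k\ge1}\frac{\pi^2k^2}{((b+c)^2+\pi^2k^2)(b^2+\pi^2k^2)} .$$
Exchanging $b$ and $c$ gives $\ell_y(0,0)$. Therefore
$$\ell_x(0,0)-\ell_y(0,0)=4bc\,(b^2-c^2)\sum_{k\ge1}\frac{\pi^2k^2}{((b+c)^2+\pi^2k^2)(b^2+\pi^2k^2)(c^2+\pi^2k^2)} .$$
The sum is positive, so $bc(b^2-c^2)=0$. ∎

### 3.4 One permutation

**Lemma 11.** *The density $u_\beta$ is regular, with $\bar J=j(\beta)$ and $K\equiv4\beta j(\beta)^2$. Its constant-speed maximizer depends smoothly on $\beta$.*

*Proof.* We use the coordinates of [MS], namely $X=X_\beta(x)$ and $Y=X_\beta(y)$. With $d=1-e^{-\beta}$, the density becomes $\varphi(\sqrt{XY})^2$, where
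$$\varphi(r)=\frac{\sqrt{d/\beta}}{1-dr^2},\qquad\int_0^1\varphi=j(\beta).$$
Along an admissible curve $\Gamma'$, the function $r=\sqrt{XY}$ satisfies $\dot r\ge\sqrt{\dot X\dot Y}$. If the curve passes through $(X_0,Y_0)$, the Cauchy–Schwarz inequality gives
$$j(\beta)-J(\Gamma')=\int\varphi(r)\Big(\dot r-\sqrt{\dot X\dot Y}\Big)ds\ge(\min\varphi)\Big(1-\sqrt{X_0Y_0}-\sqrt{(1-X_0)(1-Y_0)}\Big).$$
The right side is positive unless $X_0=Y_0$, and the diagonal attains $j(\beta)$. This proves (R1). The constant-speed parametrization of the diagonal is smooth in $\beta$.

Finally, $\partial_x\partial_y\log u_\beta=2\beta u_\beta$. So $K=4\beta j(\beta)^2$, which exceeds $-\pi^2$ by the formula for $j$. This proves (R2). ∎

## 4. From independent points to Mallows permutations

We use the Gibbs representation of [S, MS]. For $z=(t,x)$ and $z'=(t',x')$, let $h(z,z')$ be the indicator of $(t-t')(x-x')<0$. Let $Q_n^\beta$ be the law on $([0,1]^2)^n$ with density
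$$\exp\Big(-\frac\beta nI-F_n(\beta)\Big),\qquad I=\sum_{i<j}h(z_i,z_j),$$
where $F_n$ normalizes the density. Under $Q_n^\beta$, the permutation of ranks is Mallows with $q=e^{-\beta/n}$. It is independent of the two vectors of order statistics, which are independent uniform order statistics.

Put $\psi(\beta)=\log\int_0^1e^{-\beta v}dv$. By (8),
$$\log u_\beta(z)=-\psi(\beta)-\beta\big(t+x-2C_\beta(t,x)\big)=-\psi(\beta)-\beta\int h(z,z')u_\beta(z')\,dz' . \tag{12}$$

**Lemma 12.** *The relative entropy of $Q_n^\beta$ with respect to $u_\beta^{\otimes n}$ is bounded uniformly in $n$ and in bounded $\beta$.*

*Proof.* Assume $\beta\ne0$, since otherwise the entropy is zero. All error terms are uniform for bounded $\beta$.

**The one-point marginal.** For a Mallows permutation $\pi$, consider the height function $H_{k,l}=\#\{i\le k:\pi(i)\le l\}$, studied in detail in [BC]. Given $\pi(1),\dots,\pi(k)$, the value $\pi(k+1)$ is the $j$th smallest unused value with probability proportional to $q^j$. So $H_{k+1,l}=H_{k,l}+1$ with conditional probability $(1-q^{l-H_{k,l}})/(1-q^{n-k})$.

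Thus $Y_k=q^{H_{k,l}}-q^l$ satisfies
$$\mathbb E[Y_{k+1}\mid\pi(1),\dots,\pi(k)]=\Big(1-\frac{1-q}{1-q^{n-k}}\Big)Y_k .$$
The multiplier lies in $[0,1]$, and the conditional variance is $O(\beta^2/n^2)$. Iterating gives
$$\mathbb E\,q^{H_{k,l}}=1-\frac{(1-q^k)(1-q^l)}{1-q^n}=e^{-\beta C_\beta(k/n,\,l/n)},\qquad\operatorname{Var}q^{H_{k,l}}=O(\beta^2/n).$$
Since $q^{H_{k,l}}\in[e^{-|\beta|},e^{|\beta|}]$, a second-order expansion of the logarithm yields
$$\mathbb EH_{k,l}=nC_\beta(k/n,l/n)+O(1).$$

The number of points in $[0,t]\times[0,x]$ is distributed as $H_{k,l}$, with $k\sim\operatorname{Bin}(n,t)$ and $l\sim\operatorname{Bin}(n,x)$ independent of each other and of $\pi$. A second-order expansion of $C_\beta$ shows that the distribution function of $z_1$ is $C_\beta+O(1/n)$, uniformly. Both $z_1$ and $u_\beta$ have uniform marginals, and $\log u_\beta$ is smooth. Integrating by parts in both variables gives
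$$\mathbb E\sum_i\log u_\beta(z_i)=n\int u_\beta\log u_\beta+O(1). \tag{13}$$

**The partition function.** The identity $\sum_\pi q^{\operatorname{inv}(\pi)}=\prod_{k\le n}\frac{1-q^k}{1-q}$ gives
$$F_n(\beta)=\sum_{k=1}^n\big[\psi(\beta k/n)-\psi(\beta/n)\big].$$
Put $F(\beta)=\int_0^1\psi(\beta v)\,dv$. Then $F_n=nF+O(1)$ and $F_n'=nF'+O(1)$. Since $\mathbb EI=-nF_n'$, (13) shows that the relative entropy equals
$$n\Big(\beta F'-F-\int u_\beta\log u_\beta\Big)+O(1).$$

It remains to see that the bracket vanishes. The empirical measure of the points converges to $u_\beta$ [S], so
$$-F'=\lim_n\frac{\mathbb EI}{n^2}=\frac12\iint h(z,z')u_\beta(z)u_\beta(z')\,dz\,dz' .$$
By (12), $\int u_\beta\log u_\beta=-\psi+2\beta F'$. Since $\psi=(\beta F)'$, this equals $\beta F'-F$. ∎

### Proof of Theorem 1(a), (b) and Theorem 3

Consider $n$ points $Z_i=(t_i,x_i,y_i)\in[0,1]^3$ under two laws.

- Under $P_n$ they are independent, with density $u_{\beta_n}(t,x)u_{\gamma_n}(t,y)$.
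- Under $Q_n$ their density is the product of the $Q_n^{\beta_n}$-density of $(t_i,x_i)_i$ and the $Q_n^{\gamma_n}$-density of $(t_i,y_i)_i$.

Let $\pi(i)$ be the $t$-rank of the point with $x$-rank $i$. Let $\tau(j)$ be the $t$-rank of the point with $y$-rank $j$. Under $Q_n$, the pair $(\pi,\tau)$ has the law of $(\pi_n,\tau_n)$. Its common subsequences correspond exactly to chains among the points $(x_i,y_i)$.

Let $\xi_n$ be the size of the longest such chain, centred and scaled as in Theorem 1. By Proposition 10, Theorem 4 applies under $P_n$. In particular, $\xi_n\Rightarrow\chi_K$ under $P_n$.

Let $R_n=dQ_n/dP_n$. Then $\mathbb E_{P_n}[R_n\log R_n]$ is the sum of two entropies from Lemma 12. It is therefore bounded, and the $R_n$ are uniformly integrable. So tightness under $P_n$ implies tightness under $Q_n$. Ranks divided by $n$ are uniformly within $O_P(n^{-1/2})$ of the coordinates. Part (b) follows.

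For part (a), we show that $R_n$ and $\xi_n$ are asymptotically independent under $P_n$.

**Resampling near the maximizer.** Fix a small $\delta>0$. Let $S$ be the set of $(t,x,y)$ with $(x,y)$ within distance $\delta$ of $\Gamma$. Its probability $p_n$ is at most $C\delta$ and is bounded away from zero.

Sample $Z$ from $P_n$. Independently, let $Y_1,Y_2,\dots$ be independent points with the law of $Z_1$ conditioned on $S$. Form $Z'$ by replacing the $N$ points of $Z$ that lie in $S$ by $Y_1,\dots,Y_N$, in order. Then $Z'$ has law $P_n$, and the pairs $(Z_i,Z_i')$ are independent and identically distributed.

**The longest chain forgets $Z$.** Let $\Lambda_j$ be the size of the longest chain among $Y_1,\dots,Y_j$. By the localization in Theorem 4, the longest chain of $Z'$ has size $\Lambda_N$ with probability tending to one.

Put $m=\lceil np_n+n^{3/5}\rceil$. With probability tending to one, $0\le m-N\le3n^{3/5}$. By exchangeability,
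$$\mathbb E[\Lambda_m-\Lambda_j]\le\frac{m-j}m\,\mathbb E\Lambda_m\qquad(j\le m).$$
The $Y_i$ have bounded density, so $\mathbb P(\Lambda_m\ge r)\le\binom mrC_\delta^r/r!$, which gives $\mathbb E\Lambda_m=O(\sqrt n)$. Hence $\Lambda_m-\Lambda_N=O_P(n^{1/10})$.

Let $\tilde\xi_n$ be $\Lambda_m$ centred and scaled like $\xi_n$. It is independent of $Z$, and $\xi_n(Z')-\tilde\xi_n\to0$ in probability.

**The likelihood ratio barely changes.** Define the bounded kernel
$$k(z,z')=\beta_nh((t,x),(t',x'))+\gamma_nh((t,y),(t',y')).$$
Let $k_1(z)=\mathbb Ek(z,Z_1)$ and $\tilde k(z,z')=k(z,z')-k_1(z)-k_1(z')+\mathbb Ek_1(Z_1)$. By (12), for constants $a_n$ and $a_n'$,
$$\log R_n(Z)=a_n-\frac1n\sum_{i<j}k(Z_i,Z_j)+\sum_ik_1(Z_i)=a_n'-\frac1n\sum_{i<j}\tilde k(Z_i,Z_j)+\frac1n\sum_ik_1(Z_i).$$

The differences $\tilde k(Z_i,Z_j)-\tilde k(Z_i',Z_j')$ have mean zero given either of the pairs $(Z_i,Z_i')$ and $(Z_j,Z_j')$, so they are orthogonal. They are bounded, and each vanishes with probability at least $1-2p_n$. Therefore
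$$\mathbb E\big(\log R_n(Z)-\log R_n(Z')\big)^2\le C(\delta+1/n).$$
For any $\varepsilon>0$, writing $R=R_n(Z)$ and $R'=R_n(Z')$,
$$\mathbb E|R-R'|\le e^\varepsilon-1+\mathbb E\big[R+R';\ |\log R-\log R'|>\varepsilon\big].$$
By uniform integrability, $\limsup_n\mathbb E|R-R'|\to0$ as $\delta\to0$.

**Conclusion.** Let $\phi$ be Lipschitz with $|\phi|\le1$. Then
$$\mathbb E_{Q_n}\phi(\xi_n)=\mathbb E[R'\phi(\xi_n(Z'))]=\mathbb E[R'\phi(\tilde\xi_n)]+o(1).$$
Replacing $R'$ by $R$ costs at most $\mathbb E|R-R'|$. By independence,
$$\mathbb E[R\,\phi(\tilde\xi_n)]=\mathbb E\phi(\tilde\xi_n)\to\mathbb E\phi(\chi_K).$$
Letting $n\to\infty$ and then $\delta\to0$ proves part (a).

For Theorem 3, apply the same argument to the points $Z_i=(t_i,x_i)$ and to chains in these two coordinates. Take $P_n=u_{\beta_n}^{\otimes n}$, $Q_n=Q_n^{\beta_n}$ and $k=\beta_nh$, and use Lemma 11 in place of Proposition 10. ∎

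## 5. The limit law: proof of Theorem 1(c)

Finiteness is part of Theorem 4. By Proposition 10, $K$ has the sign of $\beta\gamma$ on $(0,1)$. In particular, $\chi_K=\chi_0$ if $\beta\gamma=0$.

Let $g_0$ be the directed geodesic from $o$ to $e$, so that $\|g_0\|_{\mathcal L}=\chi_0$. Ganguly, Hegde and Zhang [GHZ, Theorem 1.1] proved that, conditionally on $\chi_0>y$, the path $2y^{1/4}g_0$ converges in law in the uniform topology to a Brownian bridge as $y\to\infty$. Since $\chi_K\ge\chi_0-\kappa\|g_0\|^2$, for each $\varepsilon>0$ and all large $y$,
$$\mathbb P(\chi_K>y)\ge\tfrac12\,\mathbb P(\chi_0>y+\varepsilon). \tag{14}$$
So $\chi_K$ is unbounded above, and in particular non-constant.

If $K>0$, then $\chi_K\le\chi_0$. If $K<0$, then $\chi_K\ge\chi_0+\int|K|g_0^2$. We claim that in either case the equality $\chi_K=\chi_0$ forces
$$\mathcal L(0,0;0,\tfrac12)+\mathcal L(0,\tfrac12;0,1)\ge\chi_0 . \tag{15}$$
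For $K<0$, equality forces $g_0\equiv0$, which gives (15). For $K>0$, it yields continuous $g_k$ with $\|g_k\|_{\mathcal L}\to\chi_0$ and $\int Kg_k^2\to0$. Along a subsequence, $g_k(t)\to0$ for almost every $t$. So $\mathcal L(0,0;0,t)+\mathcal L(0,t;0,1)\ge\chi_0$ for almost every $t$, and by continuity for $t=1/2$.

By scaling, the left side of (15) has mean $2^{2/3}\,\mathbb E\chi_0$. This is less than $\mathbb E\chi_0$, because the Tracy–Widom mean is negative. So $\mathbb P(\chi_K\ne\chi_0)>0$, and both stochastic inequalities are strict.

Finally, let $K>0$, and suppose that $\chi_K$ has the law of $a\chi_0+b$ with $a>0$. The Tracy–Widom upper tail satisfies
$$\log\mathbb P(\chi_0>y)=-\tfrac43y^{3/2}+O(\log y).$$
Together with (14) and $\chi_K\le\chi_0$, this forces $a=1$, and then $-\varepsilon\le b\le0$ for every $\varepsilon>0$. So $b=0$, which contradicts the strict stochastic inequality. ∎
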